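\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\def\dd{\,\mathrm{d}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\sumin{\sum_{i=1}^n}
\def\bfq{\boldsymbol{q}}
\def\bfe{\boldsymbol{e}}
\def\bfn{\boldsymbol{n}}
\def\bfnu{\boldsymbol{\nu}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short existence proof for degenerate hysteresis\\ in deformable porous media under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
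\maketitle

\begin{abstract}
Gavioli and Krej\v c\'{\i} proved the existence of solutions to a model of gravity driven flow in a viscoelastic porous medium, in which saturation and permeability depend on the pressure through a degenerate Preisach operator. We give a short and self-contained proof of their theorem. Comparison with hydrostatic equilibria replaces the Moser iteration, the time-discrete process is started from rest, and compactness is obtained from the Rellich theorem. The decay condition on the Preisach density and the compatibility conditions on the initial flux turn out to be unnecessary.
\end{abstract}


\section{Introduction}

This paper concerns the model of unsaturated flow proposed by Gavioli and Krej\v c\'{\i} in \cite{grav}. It combines Preisach hysteresis between pressure and saturation, a saturation-dependent permeability, a viscoelastic solid matrix, and gravity. A Preisach branch leaves each turning point with zero slope. Hence the mass balance is degenerate, and gives no direct control of the time derivative of the pressure.

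The classical theory of parabolic equations with hysteresis is due to Visintin \cite{vis}. Filtration with hysteresis in the permeability was treated in \cite{bavi} with the help of a rate-dependent correction. For the degenerate rate-independent law, Gavioli and Krej\v c\'{\i} introduced the method of convexification in \cite{colli}, and extended it to saturation-dependent permeability in \cite{perme} and to a nonlinear Darcy law in \cite{speed}. Gravity and deformation are included in \cite{grav}. The proof given there requires a Moser iteration adapted to hysteresis, the construction from \cite{colli} of a step preceding the initial time, the Preisach energy inequality, and a compact embedding of anisotropic Orlicz spaces from \cite{perme}.

We prove the theorem of \cite{grav}, under weaker assumptions, with none of these four tools. They are replaced by the following observations.
\begin{enumerate}
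\item[(a)] The gravity term is a gradient, so that hydrostatic equilibria are barriers. One test function gives an explicit bound for the pressure.
\item[(b)] The test function in the convexity estimate is bounded. The initial data may therefore violate the equation by an integrable error, and no past has to be constructed.
\item[(c)] The convexity estimate is superlinear in the time derivative. It absorbs the hysteresis term in the gradient estimate, and no hysteresis potential is needed.
\item[(d)] Convergence in $L^1$ of space and time becomes uniform in time as soon as the time derivatives are uniformly integrable.
\end{enumerate}

The central idea of the proof remains that of \cite{colli,perme}: the time increment of the equation is tested by a bounded function of the rate of the convexified pressure. Proposition~\ref{pconv} below is a variant of \cite[Proposition~3.6]{colli}, and the convexity argument goes back to Krej\v c\'{\i}'s work on hyperbolic equations, see \cite{book}. The compactness obtained from (d) is that of \cite[Proposition~6.1]{perme}. We prove both directly. Hydrostatic barriers are a familiar device for the Richards equation without hysteresis, see for example \cite[Section~4]{front}, and a stationary supersolution is combined with Hilpert's inequality in \cite{colli}. The point of (a) is that the barrier survives hysteresis, a hysteretic permeability, and viscoelasticity.

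The text is organized as follows. Section~\ref{mode} recalls the model, and Section~\ref{stat} contains the hypotheses and Theorem~\ref{t1}. The time-discrete problem is solved in Section~\ref{disc}. Its solutions are bounded pointwise in Section~\ref{unif}, and their derivatives are estimated in Section~\ref{conv}. The limit is taken in Section~\ref{proo}.


\section{Description of the model}\label{mode}

Let $\Omega\subset\real^N$, $N\ge1$, be a bounded Lipschitz domain with outward normal $\bfn$, and let $Q=\Omega\times(0,T)$. The unknowns are the capillary pressure $u$ and the volume strain $v$, the latter measured from its hydrostatic value. The saturation is $\theta=G[u]$, where $G$ is a Preisach operator, and the constant unit vector $\bfnu$ is the direction of gravity. With physical constants normalized as in \cite[Section~2]{grav}, the mass balance reads
\begin{equation}\label{pde}
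\io\Big((G[u]+v)_t\,y+\kappa(x,G[u])(\nabla u+\bfnu)\cdot\nabla y\Big)\dd x+\ipo b^*(u-u^*)\,y\dd s=0
\end{equation}
for a.e.\ $t\in(0,T)$ and all $y\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Here $\kappa$ and $b^*$ are the bulk and boundary permeabilities, and $u^*$ is the outer pressure. The mechanical equilibrium and the initial conditions are
\begin{equation}\label{ode}
v_t+v=u\ \text{ a.e.\ in }Q,\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0\ \text{ a.e.\ in }\Omega.
\end{equation}

We shall use the hydrostatic pressure
\[
h(x):=\bfnu\cdot x,\qquad\text{for which}\qquad \nabla u+\bfnu=\nabla(u+h).
\]
The stationary states $u=v=\pm M-h$ with a constant $M$ carry no flux, whatever the permeability is. They will be our barriers.


\section{Statement of the problem}\label{stat}

The next two definitions are those of \cite{grav}.

\begin{definition}\label{dpr}
An {\em initial memory} is a function $\lambda:\Omega\times[0,\infty)\to\real$ such that, for some $\Lambda,\bar\lambda>0$,
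\begin{equation}\label{lam}
\lambda(x,r)=0\ \text{ for } r\ge\Lambda,\qquad
|\lambda(x_1,r_1)-\lambda(x_2,r_2)|\le\bar\lambda|x_1-x_2|+|r_1-r_2|.
\end{equation}
For an input $u\in L^1(\Omega;W^{1,1}(0,T))$ with $u(x,0)=\lambda(x,0)$ and for $r>0$, the {\em play} $\xi^r(x,\cdot)\in W^{1,1}(0,T)$ is the unique solution of
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-z)\ge0\ \text{ a.e.}\ \ \forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The {\em Preisach operator} with measurable density $\phi\ge0$ and constant $\bar G\in\real$ is
\begin{equation}\label{prei}
G[u](x,t)=\bar G+\int_0^\infty\!\!\int_0^{\xi^r(x,t)}\phi(x,r,\sigma)\dd\sigma\dd r.
\end{equation}
It is {\em regular} if $\phi$ has a positive lower bound on bounded sets and there are constants $\phi_1,\bar\phi$ such that, for all $x,x_1,x_2\in\Omega$ and a.e.\ $(r,\sigma)$,
\begin{equation}\label{reg}
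\phi(x,r,\sigma)\le\phi_1,\qquad|\phi(x_1,r,\sigma)-\phi(x_2,r,\sigma)|\le\bar\phi\,|x_1-x_2|.
\end{equation}
\end{definition}

We use three classical properties of the play, see \cite[Chapter~II]{book} or \cite[Chapter~III]{vis}. Fix $x$. If $u$ is monotone on $[a,b]$, then
\begin{equation}\label{mono}
\xi^r(t)=\min\big\{u(t)+r,\ \max\{u(t)-r,\ \xi^r(a)\}\big\}\quad\text{for }t\in[a,b].
\end{equation}
For every input we have $|\xi^r_t|\le|u_t|$ a.e. Two inputs with the same initial memory satisfy $\max_t|\xi^r-\tilde\xi^r|\le\max_t|u-\tilde u|$.

If $U\ge\Lambda$ and $|u|\le U$, then $\xi^r\equiv0$ solves \eqref{play} for $r\ge U$, so that only $r\in(0,U)$ contributes to \eqref{prei}. For a regular operator and inputs bounded by $U$ we thus have
\begin{equation}\label{lip}
|G[u]_t|\le L|u_t|,\qquad\max_t|G[u]-G[\tilde u]|\le L\max_t|u-\tilde u|,\qquad L:=\phi_1U.
\end{equation}
By \eqref{mono}, on an interval where the input is monotone the output is a nondecreasing function $B$ of the current input value. This function is called an {\em ascending} or {\em descending branch}, according to the direction of the input.

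\begin{definition}\label{dpc}
A Preisach operator $P$ is {\em uniformly counterclockwise convex} on $[-U,U]$ if there is $\beta>0$ such that, for all inputs with values in $[-U,U]$, the ascending branches satisfy $B''\ge\beta$ and the descending branches satisfy $B''\le-\beta$ in the sense of distributions.

A regular Preisach operator $G$ is {\em convexifiable} if for each $U>0$ there are such an operator $P$ and a $C^2$ function $g:[-U,U]\to[-U,U]$, with $g(0)=0$ and $0<g_*\le g'\le g^*$, such that $G[u]=P[g(u)]$ for inputs with values in $[-U,U]$.
\end{definition}

\begin{hypothesis}\label{hyp}
The data have the following properties.
\begin{enumerate}
\item[\rm(i)] $\kappa:\Omega\times\real\to[\kappa_0,\kappa_1]$ is Lipschitz continuous, and $\kappa_0>0$.
\item[\rm(ii)] $0\le b^*\in L^\infty(\partial\Omega)$, $u^*\in L^\infty(\partial\Omega\times(0,T))$, and $u^*_t\in L^1(\partial\Omega\times(0,T))$.
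\item[\rm(iii)] $u_0=\lambda(\cdot,0)\in W^{2,2}(\Omega)$ and $v_0\in L^\infty(\Omega)$.
\end{enumerate}
\end{hypothesis}

Note that $|\lambda|\le\Lambda$ by \eqref{lam}, so that $u_0$ is bounded. We fix a constant $M$ such that
\begin{equation}\label{defM}
|u_0+h|\le M,\quad|v_0+h|\le M\ \text{ a.e.\ in }\Omega,\qquad|u^*+h|\le M\ \text{ a.e.\ on }\partial\Omega\times(0,T).
\end{equation}
Put $\Phi_{log}(s)=s\log(1+s)$. The Orlicz space $L^{\Phi_{log}}(Q)$ is the linear space of measurable functions $z$ for which $\Phi_{log}(|z|)$ is integrable over $Q$.

\begin{theorem}\label{t1}
Assume Hypothesis~\ref{hyp}, and let $G$ be convexifiable. Then Problem \eqref{pde}--\eqref{ode} has a solution $(u,v)$ with
\[
u,\,v,\,v_t\in L^\infty(Q),\qquad\nabla u\in L^2(Q;\real^N),\qquad u_t,\,G[u]_t\in L^{\Phi_{log}}(Q).
\]
This solution satisfies $|u+h|\le M$ and $|v+h|\le M$ a.e.\ in $Q$.
\end{theorem}

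Theorem~\ref{t1} contains the main theorem of \cite{grav}. There it is assumed in addition that $\phi(x,r,\sigma)\ge c\max\{1,r+|\sigma|\}^{-m}$ for some $c,m>0$, that $u_0\in W^{2,\infty}(\Omega)$, $u^*_t\in L^2$, $b^*\not\equiv0$, and that the initial flux is compatible both with the memory $\lambda$ and with the boundary condition.

The reason why incompatible data are admissible is that $u_t$ may be unbounded near $t=0$. To see this on an example, take $\kappa=b^*=\phi=1$, $\bar G=0$, $\lambda=0$, and $v_0=1$. Let $u=u(t)$ be the increasing solution of $uu_t=1-u-u^2/2$ with $u(0)=0$. Then $G[u]=u^2/2$, and \eqref{pde}--\eqref{ode} hold with $v=1-u^2/2$ and $u^*=u+\bfnu\cdot\bfn$. The process starts from a turning point with $G[u]_t=1$, and $u\sim\sqrt{2t}$ has its derivative in $L^{\Phi_{log}}$.


\section{Time discretization}\label{disc}

We fix once and for all
\[
U:=\Lambda+M+\sup_\Omega|h|,
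\]
together with the corresponding $L$ from \eqref{lip} and $P,g,\beta$ from Definition~\ref{dpc}. For an integer $n\ge T$ put $\tau=T/n\le1$, $t_i=i\tau$, and $u^*_i=u^*(\cdot,t_i)$. For a sequence $z_i$ we write $\dot z_i=(z_i-z_{i-1})/\tau$. The letter $C$ denotes constants which do not depend on $n$, $i$, or $x$.

We start from $u_0$, $v_0$, $\xi^r_0=\lambda(\cdot,r)$, and $\theta_0=\bar G+\int_0^U\!\int_0^{\lambda(\cdot,r)}\phi\dd\sigma\dd r$. Once step $i-1$ is complete, we define for $z\in\real$
\[
\Xi^r_i(x,z)=\min\big\{z+r,\max\{z-r,\xi^r_{i-1}(x)\}\big\},\qquad
\Theta_i(x,z)=\bar G+\int_0^U\!\!\int_0^{\Xi^r_i(x,z)}\phi(x,r,\sigma)\dd\sigma\dd r.
\]
Since $|u_{i-1}-\xi^r_{i-1}|\le r$, we have $\Xi_i^r(x,u_{i-1})=\xi^r_{i-1}$. Therefore
\begin{equation}\label{Theta}
\Theta_i(x,\cdot)\text{ is nondecreasing and $L$-Lipschitz},\qquad\Theta_i(x,u_{i-1})=\theta_{i-1}.
\end{equation}
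Step $i$ consists in finding $u_i\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{dis}
R_i(y):=\io\Big((\dot\theta_i+u_i-v_{i-1})\,y+\bfq_i\cdot\nabla y\Big)\dd x+\ipo b^*(u_i-u^*_i)\,y\dd s=0
\end{equation}
for all $y\in W^{1,2}(\Omega)$, where
\[
\theta_i=\Theta_i(x,u_i),\qquad k_i=\kappa(x,\theta_i),\qquad\bfq_i=k_i\nabla(u_i+h).
\]
We then put $\xi^r_i=\Xi^r_i(x,u_i)$ and
\begin{equation}\label{dv}
v_i=(1-\tau)v_{i-1}+\tau u_i,\qquad\text{that is,}\qquad\dot v_i=u_i-v_{i-1}.
\end{equation}

\begin{proposition}\label{pex}
Problem \eqref{dis} has a solution for each $i=1,\dots,n$.
\end{proposition}

\begin{proof}
For $z\in L^2(\Omega)$ replace $k_i$ in \eqref{dis} by $k^z=\kappa(x,\Theta_i(x,z))$. The resulting equation has the form $\mathcal A_z(u_i)=0$. By \eqref{Theta}, the operator $\mathcal A_z$ from $W^{1,2}(\Omega)$ to its dual is Lipschitz continuous and strongly monotone with constant $c_0=\min\{1,\kappa_0\}$. Hence it has a unique zero $S(z)$, and
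\[
c_0\|S(z)\|_{W^{1,2}}\le\|\mathcal A_z(0)\|,\qquad
c_0\|S(\tilde z)-S(z)\|_{W^{1,2}}\le\big\|(k^{\tilde z}-k^z)\nabla(S(z)+h)\big\|_{L^2}.
\]
The first right-hand side is bounded independently of $z$. The second tends to zero as $\tilde z\to z$ in $L^2(\Omega)$, by dominated convergence. Thus $S:L^2(\Omega)\to L^2(\Omega)$ is continuous and has relatively compact range. Schauder's theorem gives a fixed point, which solves \eqref{dis}.
\end{proof}


\section{Uniform upper bounds}\label{unif}

\begin{proposition}\label{pmax}
For $i=0,\dots,n$ we have $|u_i+h|\le M$ and $|v_i+h|\le M$ a.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
The case $i=0$ is \eqref{defM}. Assume the bounds for $i-1$, and test \eqref{dis} by $y=(u_i+h-M)^+$. Where $y>0$ we have $u_i>M-h\ge u_{i-1}$, hence $\dot\theta_i\ge0$ by \eqref{Theta}, and also $u_i-v_{i-1}\ge y$. Moreover, $\bfq_i\cdot\nabla y=k_i|\nabla y|^2\ge0$ in $\Omega$, and $(u_i-u_i^*)y\ge0$ on $\partial\Omega$ by \eqref{defM}. It follows that $\io y^2\dd x\le0$, that is, $u_i+h\le M$.

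The test function $y=\min\{u_i+h+M,0\}$ gives $u_i+h\ge-M$ in the same way. Finally, $v_i$ is a convex combination of $v_{i-1}$ and $u_i$.
\end{proof}

In particular, $|u_i|<U$ and $|v_i|<U$. Let $\hat u$ be the piecewise linear function of time with $\hat u(\cdot,t_i)=u_i$. It is monotone on each $[t_{i-1},t_i]$, so that \eqref{mono} gives
\begin{equation}\label{ident}
\theta_i=G[\hat u](\cdot,t_i)=P[g(\hat u)](\cdot,t_i).
\end{equation}


\section{Convexity estimate}\label{conv}

Put $w_i=g(u_i)$, and let $s_i=\dot w_i\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ for $i\ge1$. Then $s_i$ has the sign of $\dot u_i$, and by \eqref{Theta}
\begin{equation}\label{rates}
\dot\theta_i\,s_i\ge0,\qquad|\dot\theta_i|\le L|\dot u_i|\le\frac{L}{g_*}|s_i|.
\end{equation}
We regard the system as being at rest before $t=0$, that is, we set
\[
s_0=0,\qquad\dot\theta_0=0,\qquad v_{-1}=v_0.
\]

\begin{proposition}\label{pconv}
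Almost everywhere in $\Omega$ we have
\[
\sumin(\dot\theta_i-\dot\theta_{i-1})\arctan s_i\ \ge\ \frac{\beta\tau}{4}\sumin|s_i|\log(1+s_i^2).
\]
\end{proposition}

\begin{proof}
Fix $x$, and write $\dot\theta_i=a_is_i$ with $a_i\ge0$, where $a_i=0$ if $s_i=0$. Put $c_i=a_{i-1}$ if $s_{i-1}s_i>0$, and $c_i=0$ otherwise. We claim that
\begin{equation}\label{slope}
a_i-c_i\ge\frac{\beta\tau}{2}|s_i|.
\end{equation}
For $s_i=0$ both sides vanish. Let $s_i>0$. By \eqref{ident}, $a_i$ is the slope of the chord over $[w_{i-1},w_i]$ of an ascending branch $B$ of $P$. Since $B''\ge\beta$, we have $a_i\ge B'(w_{i-1}+)+\beta\tau s_i/2$. Now $B'(w_{i-1}+)\ge0$ because $B$ is nondecreasing. If also $s_{i-1}>0$, then steps $i-1$ and $i$ lie on one convex branch, and $B'(w_{i-1}+)\ge a_{i-1}$. This proves \eqref{slope} for $s_i>0$. For $s_i<0$ the same argument applies to the increasing input $-w$ and the convex nondecreasing function $z\mapsto-B(-z)$.

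Consider the nonnegative functions
\[
F(s)=\int_0^s\arctan\sigma\dd\sigma,\qquad E(s)=s\arctan s-F(s)=\tfrac12\log(1+s^2).
\]
Convexity of $F$ gives $\sigma\arctan s\le F(\sigma)+E(s)$ for all $s,\sigma\in\real$. Since $0\le c_i\le a_{i-1}$, we get
\[
\dot\theta_{i-1}\arctan s_i\le c_i\,s_{i-1}\arctan s_i\le a_{i-1}F(s_{i-1})+c_iE(s_i).
\]
We subtract this from the identity $\dot\theta_i\arctan s_i=a_iF(s_i)+a_iE(s_i)$ and obtain
\[
(\dot\theta_i-\dot\theta_{i-1})\arctan s_i\ge a_iF(s_i)-a_{i-1}F(s_{i-1})+(a_i-c_i)E(s_i).
\]
It remains to sum over $i$ and to use \eqref{slope}, $a_0=0$, and $a_nF(s_n)\ge0$.
\end{proof}

\begin{proposition}\label{pest}
The discrete solutions satisfy
\begin{equation}\label{est}
\tau\sum_{i=0}^n\io|\nabla u_i|^2\dd x+\tau\sumin\io\Phi_{log}(|\dot u_i|)\dd x\le C.
\end{equation}
\end{proposition}

\begin{proof}
We compare the two finite quantities
\[
X=\tau\sum_{i=0}^n\io|\nabla u_i|^2\dd x,\qquad Y=\tau\sumin\io|s_i|\log(1+s_i^2)\dd x.
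\]

{\em Step 1: The initial error.} Define $k_0$, $\bfq_0$, and $R_0$ by the same formulas as for $i\ge1$. The functional $R_0$ need not vanish. However, $\theta_0$ is Lipschitz continuous by \eqref{lam} and \eqref{reg}, so that $\bfq_0\in W^{1,2}(\Omega;\real^N)$. For $y\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, Green's formula yields
\[
R_0(y)=\io(u_0-v_0-\dive\bfq_0)\,y\dd x+\ipo\big(\bfq_0\cdot\bfn+b^*(u_0-u_0^*)\big)\,y\dd s,
\]
whence $|R_0(y)|\le C\|y\|_{L^\infty}$.

{\em Step 2: $Y\le C(1+X)$.} Let $y_i=\arctan s_i$, so that $|y_i|\le\pi/2$. As $R_i=0$ for $i\ge1$, Step~1 gives
\begin{equation}\label{diff}
\sumin\big(R_i(y_i)-R_{i-1}(y_i)\big)=-R_0(y_1)\le C.
\end{equation}
We bound the terms on the left from below. The hysteresis terms contribute at least $\beta Y/4$ by Proposition~\ref{pconv}. The products $(u_i-u_{i-1})y_i$ are nonnegative in $\Omega$ and on $\partial\Omega$. The terms containing $v$ and $u^*$ contribute at least $-C$, because
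\[
|v_{i-1}-v_{i-2}|\le2U\tau,\qquad\sumin\ipo|u_i^*-u_{i-1}^*|\dd s\le\|u^*_t\|_{L^1}.
\]

Only the flux is left. We write $\bfq_i=A_i\nabla w_i+k_i\bfnu$ with $A_i=k_i/g'(u_i)\ge\kappa_0/g^*$. Then
\[
\dot\bfq_i=A_i\nabla s_i+\bfe_i,\qquad\bfe_i:=\dot A_i\nabla w_{i-1}+\dot k_i\bfnu.
\]
The functions $\kappa$ and $1/g'$ are bounded and Lipschitz continuous, so that \eqref{rates} implies $|\bfe_i|\le C|s_i|(1+|\nabla u_{i-1}|)$. Completing the square, we find
\[
\dot\bfq_i\cdot\nabla y_i=\frac{A_i|\nabla s_i|^2+\bfe_i\cdot\nabla s_i}{1+s_i^2}\ge-\frac{|\bfe_i|^2}{4A_i(1+s_i^2)}\ge-C\big(1+|\nabla u_{i-1}|^2\big).
\]
The flux thus contributes at least $-C(1+X)$ to \eqref{diff}, and $Y\le C(1+X)$ follows.

{\em Step 3: Absorption.} Test \eqref{dis} by $y=u_i+h$. Proposition~\ref{pmax} and \eqref{rates} give
\[
\kappa_0\io|\nabla u_i+\bfnu|^2\dd x\le C\Big(1+\io|s_i|\dd x\Big).
\]
For every $K>0$ we have $|s|\le K+|s|\log(1+s^2)/\log(1+K^2)$. Therefore
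\[
X\le C\Big(1+K+\frac{Y}{\log(1+K^2)}\Big)
\]
with $C$ independent of $K$. Choosing $K$ large and using Step~2, we obtain $X+Y\le C$. This proves \eqref{est}, since $\Phi_{log}(|\dot u_i|)\le\Phi_{log}(|s_i|/g_*)\le C\big(1+|s_i|\log(1+s_i^2)\big)$.
\end{proof}


\section{Proof of Theorem~\ref{t1}}\label{proo}

Let $\hat u_n,\hat v_n,\hat\theta_n$ be the piecewise linear interpolants of the discrete solution with $\tau=T/n$. Let $\bar u_n,\bar\theta_n,\bar u_n^*$ be equal to $u_i,\theta_i,u_i^*$ on $(t_{i-1},t_i]$.

{\em Compactness.} By Propositions~\ref{pmax} and~\ref{pest}, the sequence $\hat u_n$ is bounded in $W^{1,1}(Q)$, and the derivatives $\partial_t\hat u_n$ are uniformly integrable. By the Rellich and Dunford--Pettis theorems, along a subsequence,
\[
\hat u_n\to u\ \text{ in }L^1(Q),\qquad\partial_t\hat u_n\rightharpoonup u_t\ \text{ in }L^1(Q),\qquad\hat v_n\overset{*}{\rightharpoonup}v\ \text{ in }L^\infty(Q).
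\]
The bounds $|u+h|\le M$ and $|v+h|\le M$ are preserved. Convexity of $\Phi_{log}$ and \eqref{est} give $u_t\in L^{\Phi_{log}}(Q)$. Since $|\bar u_n-\hat u_n|\le\tau|\partial_t\hat u_n|$, it also follows from \eqref{est} that $\bar u_n\rightharpoonup u$ in $L^2(0,T;W^{1,2}(\Omega))$.

{\em Convergence of the hysteresis terms.} Let $z\in W^{1,1}(0,T)$, $\delta\in(0,T)$, and $K>0$. Each $t\in[0,T]$ lies in an interval $I\subset[0,T]$ of length $\delta$, and $|z(t)|\le\delta^{-1}\int_I|z|+\int_I|z_t|$. Applying this to $z_n=\hat u_n-u$ and integrating over $\Omega$, we get
\[
\io\max_t|z_n|\dd x\le\frac1\delta\|z_n\|_{L^1(Q)}+K\delta|\Omega|+\int_Q\big(|\partial_tz_n|-K\big)^+\dd x\dd t.
\]
The last term tends to zero as $K\to\infty$, uniformly in $n$. Letting first $n\to\infty$, then $\delta\to0$, and then $K\to\infty$, we see that $\hat u_n\to u$ in $L^1(\Omega;C[0,T])$.

In particular, $u(\cdot,0)=u_0$. By \eqref{lip}, the functions $G[\hat u_n]$ converge to $\theta:=G[u]$ in $L^1(\Omega;C[0,T])$, and $\theta_t\in L^{\Phi_{log}}(Q)$. On $(t_{i-1},t_i]$ the three functions $\hat\theta_n$, $\bar\theta_n$, and $G[\hat u_n]$ lie between $\theta_{i-1}$ and $\theta_i$, so that they differ by at most $L\tau|\partial_t\hat u_n|$. Hence $\hat\theta_n\to\theta$ and $\bar\theta_n\to\theta$ in $L^1(Q)$.

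{\em The limit equations.} By \eqref{dv} we have $|\partial_t\hat v_n-(\bar u_n-\hat v_n)|\le2U\tau$. Integrating in time and passing to the weak limit, we obtain $v(\cdot,t)=v_0+\int_0^t(u-v)\dd t'$. This gives \eqref{ode} and $v_t\in L^\infty(Q)$.

Let now $y\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ and $\eta\in C_c^\infty(0,T)$. From \eqref{dis} and \eqref{dv} we get
\begin{multline*}
\int_Q\Big(-\eta'\,(\hat\theta_n+\hat v_n)\,y+\eta\,\kappa(x,\bar\theta_n)(\nabla\bar u_n+\bfnu)\cdot\nabla y\Big)\dd x\dd t\\
+\int_0^T\!\!\ipo\eta\,b^*(\bar u_n-\bar u_n^*)\,y\dd s\dd t=0.
\end{multline*}
Here $\kappa(x,\bar\theta_n)\nabla y\to\kappa(x,\theta)\nabla y$ strongly in $L^2(Q;\real^N)$ by dominated convergence. The gradients and the traces of $\bar u_n$ converge weakly in $L^2$, and $\bar u^*_n\to u^*$ in $L^1$. We can therefore pass to the limit in each term. As $(\theta+v)_t\in L^1(Q)$, we may integrate by parts again, and find that the left-hand side of \eqref{pde} has zero integral against every $\eta$.

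Finally, $(\theta+v)_t$, $\kappa(x,\theta)(\nabla u+\bfnu)$, and $b^*(u-u^*)$ are integrable functions of $t$ with values in $L^1(\Omega)$, $L^2(\Omega;\real^N)$, and $L^1(\partial\Omega)$, respectively. At each of their common Lebesgue points, \eqref{pde} holds for all $y$ simultaneously. The proof is complete. \qed


\section{Conclusions}

The existence theorem of \cite{grav} follows from three choices of test function in the time-discrete mass balance: $(u_i+h-M)^+$ and its negative counterpart, $\arctan s_i$, and $u_i+h$. The resulting bound for the pressure is explicit, and depends neither on the permeability nor on the Preisach density. No information on the decay of the density is needed, and the initial memory only has to match the initial pressure. Convexifiability is still used, through the slope inequality \eqref{slope}. The argument does not address uniqueness.


\begin{thebibliography}{9}

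\bibitem{bavi} F.~Bagagiolo, A.~Visintin: Hysteresis in filtration through porous media. {\em Z. Anal. Anwend.} {\bf 19} (2000), 977--997.

\bibitem{front} B.~Detmann, C.~Gavioli, P.~Krej\v c\'{\i}, Y.~Zhang: Analytic description of the moving moisture front in soils. arXiv:2601.13833 (2026).

\bibitem{colli} C.~Gavioli, P.~Krej\v c\'{\i}: Degenerate diffusion with Preisach hysteresis. {\em Discrete Contin. Dyn. Syst. Ser. S} {\bf 16} (2023), 3677--3708.

\bibitem{perme} C.~Gavioli, P.~Krej\v c\'{\i}: Degenerate diffusion in porous media with hysteresis-dependent permeability. arXiv:2402.01278 (2024).

\bibitem{grav} C.~Gavioli, P.~Krej\v c\'{\i}: Deformable porous media with degenerate hysteresis in gravity field. {\em Math. Eng.} {\bf 7} (2025), 35--60; arXiv:2405.10764.

\bibitem{speed} C.~Gavioli, P.~Krej\v c\'{\i}: Diffusion in porous media with hysteresis and bounded speed of propagation. arXiv:2410.06622 (2024).

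\bibitem{book} P.~Krej\v c\'{\i}: {\em Hysteresis, Convexity and Dissipation in Hyperbolic Equations.} Gakk\=otosho, Tokyo, 1996.

\bibitem{vis} A.~Visintin: {\em Differential Models of Hysteresis.} Springer, Berlin, 1994.

\end{thebibliography}

\end{document}
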